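\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Bv}{\boldsymbol{v}}
\newcommand{\BX}{\boldsymbol{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of rigidity for steady Navier-Stokes flows]
{A Short Proof of the Rigidity of Steady Solutions to the Navier-Stokes
Equations in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bang, Gui, Liu, Wang and Xie showed that a steady Navier-Stokes flow with
$|\Bu(x)|\le M/|x|$ is trivial in $\R^n\setminus\{0\}$ and in the half-space
with slip boundary condition when $n\ge4$, and in the half-space with no-slip
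boundary condition when $n=4$. We give a short proof of all three statements.
In dimension four they follow together from one Riccati inequality, without any
regularity theory. In higher dimensions, a single smooth weight that decays
slightly faster than scaling suggests yields an inequality $I\le\theta I$,
$\theta<1$, for the weighted kinetic energy $I$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the steady Navier-Stokes system
\begin{equation}\label{NS}
 -\Delta\Bu+(\Bu\cdot\nabla)\Bu+\nabla p=0,\qquad \dv\Bu=0
\end{equation}
for a velocity field $\Bu$ and a pressure $p$ in $n$ dimensions. The system is
preserved by the scaling
\begin{equation}\label{scaling}
 (\Bu(x),p(x))\longmapsto(\lambda\Bu(\lambda x),\lambda^2p(\lambda x)),
 \qquad\lambda>0,
\end{equation}
and so is the bound
\begin{equation}\label{bound}
 |\Bu(x)|\le\frac{M}{|x|}.
\end{equation}
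In $\R^3\setminus\{0\}$ the Landau solutions are self-similar and satisfy
\eqref{bound}, and \v{S}ver\'ak \cite{Sverak} asked whether any other nonzero
solution obeys such a bound. For $n\ge4$, Tsai \cite{Tsai} and \v{S}ver\'ak
\cite{Sverak} ruled out nonzero self-similar solutions. Bang, Gui, Liu, Wang and
Xie then showed that \eqref{bound} alone forces triviality, however large $M$
is. Our purpose is to give a simpler proof of their result
\cite[Theorem 1.1]{BGLWX}, which reads as follows. We write
$\R^n_+=\{x_n>0\}$.

\begin{theorem}\label{main}
Let $(\Bu,p)$ be a solution of \eqref{NS} in $\Omega$ that is smooth in
$\overline\Omega\setminus\{0\}$ and satisfies \eqref{bound} for some $M>0$.
Suppose that one of the following holds.
\begin{enumerate}
\item[(i)] $\Omega=\R^n\setminus\{0\}$ with $n\ge4$.
\item[(ii)] $\Omega=\R^n_+$ with $n\ge4$, and the Navier slip condition holds:
the normal velocity and the tangential stress vanish, that is,
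\begin{equation}\label{slip}
 u_n=0,\qquad \partial_nu_i=0\quad(1\le i<n)
 \qquad\text{on }\partial\Omega\setminus\{0\}.
\end{equation}
\item[(iii)] $\Omega=\R^4_+$, and $\Bu=0$ on $\partial\Omega\setminus\{0\}$.
\end{enumerate}
Then $\Bu\equiv0$.
\end{theorem}

Two remarks describe the proofs known so far.

\begin{remark}
The proof in \cite{BGLWX} works with the total head pressure
$H=\frac12|\Bu|^2+p$. For $n\ge5$ it uses the multipliers $H_+^{(n-4)/2}$,
$\nabla|x|^{4-n}$ and $|x|^{4-n}\Bu$ on annuli. These are exactly critical for
\eqref{scaling}, so each leaves boundary terms that are a priori only bounded.
Most of the argument is spent on showing, by monotonicity, successive
integrability statements and a selection of radii, that these terms vanish at
zero and at infinity. The case $n=4$ is treated in a similar way, and (iii) also
uses pointwise estimates for $\nabla\Bu$ and $p$ up to the boundary.
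\end{remark}

\begin{remark}
Part (i) has since been extended in two directions. Chen, Wang, Wang, Yang and Yu
\cite{CWWYY} replace \eqref{bound} by a cubic Morrey bound when $n=4,5$. In
dimension five they identify the limiting fluxes by blow-up and blow-down
arguments. Gui, Liu, Wang and Xie \cite{GLWX} allow a singular line when $n\ge5$,
by means of Green functions for a drift operator and a bootstrap in Morrey
spaces. Both papers use heavier tools to reach stronger statements, which we do
not reprove.
\end{remark}

The present proof has no critical boundary terms to evaluate. For $n=4$, the
energy flux averaged over $R<|x|<2R$ satisfies $Y^2\le CRY'$, and this inequality
has no nonzero solution on $(0,\infty)$. The three four-dimensional cases follow
at once, with no pointwise estimate for $\nabla\Bu$ or $p$. For $n\ge5$, a bounded
multiplier gives $H\le0$ directly. The main point is then to replace $|x|^{4-n}$
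by a multiple $\phi$ of $(1+|x|^2)^{-(n-4+\eps)/2}$. All integrals converge, all
boundary terms vanish by their size alone, and with $w=-\Delta\phi>0$ the energy
and momentum equations give
\[
 \int\tfrac12|\Bu|^2w\,dx\le M\int|H|\,w\,dx,\qquad
 \int|H|\,w\,dx\le\eps\int\tfrac12|\Bu|^2w\,dx .
\]
It only remains to take $\eps<1/M$.

Several ideas come from earlier work. The plan for $n\ge5$, namely to prove
$H\le0$ and then use the momentum and energy equations with a radial weight, is
that of \cite{BGLWX}. The use of the maximum principle for $H$ in high dimensions
goes back to Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR1,FR2} and to Struwe
\cite{Struwe}. Testing with regularized power weights, and combining the result
with the energy inequality to get slightly past the critical exponent, is a
technique of the regularity theory in \cite{FR1,FR2}. The two inequalities above
may be viewed as a global, one-step form of it. The argument for $n=4$ is a
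Saint-Venant estimate in the manner of Ladyzhenskaya and Solonnikov \cite{LS},
carried out in the variable $\log|x|$. Such estimates were applied to other
Liouville problems in \cite{BGWX,BY}.

Section \ref{prelim} recalls two linear estimates and derives the interior bounds
needed when $n\ge5$. Theorem \ref{main} is proved in Section \ref{rigidity}.

\section{Preliminaries}\label{prelim}

We quote two standard linear results. The first is the Ne\v{c}as inequality
\cite[Section IV.1]{BF}, which is dual to Bogovskii's theorem
\cite[Theorem III.3.1]{Galdi}. If $D$ is a bounded connected Lipschitz domain and
$f\in L^2(D)$ has mean value $f_D$, then
\begin{equation}\label{necas}
 \|f-f_D\|_{L^2(D)}\le C(D)\,\|\nabla f\|_{W^{-1,2}(D)}.
\end{equation}
The second is the interior estimate for the Stokes system (see \cite{ST}, or
\cite[Theorem IV.4.4 and Remark IV.4.2]{Galdi}). If $\Bv,\pi,F$ are smooth and
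satisfy $-\Delta\Bv+\nabla\pi=\dv F$, $\dv\Bv=0$ in a ball $B$, and $B'$ is a
smaller concentric ball, then
\begin{equation}\label{stokes}
 \|\nabla\Bv\|_{L^q(B')}\le C\bigl(\|F\|_{L^q(B)}+\|\Bv\|_{L^q(B)}\bigr),
 \qquad 1<q<\infty,
\end{equation}
where $C$ depends only on $n$, $q$ and the two radii.

The next lemma follows from \eqref{stokes} by the usual scaling argument
\cite{ST,BGLWX}. It will be used only for $n\ge5$. From now on, $C$ denotes
positive constants that depend only on $n$ and $M$.

\begin{lemma}\label{decay}
In case (i) of Theorem \ref{main}, after a constant is added to $p$,
\[
 |\nabla\Bu|+|p|\le C|x|^{-2},\qquad |\nabla^2\Bu|+|\nabla p|\le C|x|^{-3}.
\]
\end{lemma}

\begin{proof}
Let $|x_0|=1$, and let $D_k$ be the ball of radius $2^{-k-1}$ about $x_0$. We
claim that $\|\Bu\|_{W^{k,q}(D_k)}\le C(n,M,k,q)$ for all $1<q<\infty$. For $k=0$
this follows from \eqref{bound}. If it holds for some $k$, then by the Leibniz
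rule and H\"older's inequality it also holds for $\Bu\otimes\Bu$. Applying
\eqref{stokes} to $\Bv=\partial^\alpha\Bu$ and
$F=-\partial^\alpha(\Bu\otimes\Bu)$ with $|\alpha|=k$ gives the claim for $k+1$.
With $k=3$ and $q>n$ we get $|\nabla\Bu(x_0)|+|\nabla^2\Bu(x_0)|\le C$. The bounds
for $\nabla\Bu$ and $\nabla^2\Bu$ now follow from \eqref{scaling}, and the bound
for $\nabla p$ follows from \eqref{NS}.

Consequently $p$ has a limit at infinity along each ray, and differs from this
limit by at most $C|x|^{-2}$. The limit is the same for all rays, because the
oscillation of $p$ on $\{|x|=r\}$ is at most $Cr^{-2}$. We subtract it from $p$.
\end{proof}

\section{Rigidity of steady solutions}\label{rigidity}

Recall that $H=\frac12|\Bu|^2+p$. The scalar product of \eqref{NS} with $\Bu$
gives $\Bu\cdot\Delta\Bu=\Bu\cdot\nabla H$, which is the energy identity
\begin{equation}\label{energy}
 \dv\bigl(\tfrac12\nabla|\Bu|^2-H\Bu\bigr)=|\nabla\Bu|^2 .
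\end{equation}
The divergence of \eqref{NS} gives
\begin{equation}\label{pressure}
 \Delta p=-\sum_{i,j}\partial_iu_j\,\partial_ju_i .
\end{equation}
Adding the two identities, we obtain
\begin{equation}\label{head}
 \Delta H-\Bu\cdot\nabla H
 =\frac12\sum_{i,j}(\partial_iu_j-\partial_ju_i)^2\ge0 .
\end{equation}

\subsection{Case $n=4$}\label{four}
We prove (i), (ii) and (iii) together. Put $u^r=\Bu\cdot x/|x|$,
\[
 S_r=\Omega\cap\{|x|=r\},\qquad A_R=\Omega\cap\{R<|x|<2R\},
\]
and define the energy flux and its average by
\[
 h(r)=\int_{S_r}(\Bu\cdot\partial_r\Bu-Hu^r)\,d\sigma,\qquad
 Y(R)=\int_R^{2R}h(r)\,\frac{dr}{r}.
\]
In cases (ii) and (iii), both $u_n$ and $\Bu\cdot\partial_n\Bu$ vanish on the flat
boundary. Hence in all three cases, integrating \eqref{energy} over $A_R$ gives
\begin{equation}\label{Yprime}
 RY'(R)=h(2R)-h(R)=\|\nabla\Bu\|_{L^2(A_R)}^2 .
\end{equation}
Likewise, $\dv\Bu=0$ shows that $\int_{S_r}u^r\,d\sigma$ does not depend on $r$.
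This integral is $O(r^2)$ as $r\to0$ by \eqref{bound}, so it is zero. We may
therefore subtract from $H$ its mean $H_{A_R}$ in the definition of $Y(R)$. Since
$\int_{A_R}|x|^{-4}dx$ is independent of $R$, \eqref{bound} and the
Cauchy-Schwarz inequality yield
\begin{equation}\label{Ybound}
\begin{aligned}
 |Y(R)|&=\left|\int_{A_R}
   \bigl(\Bu\cdot\partial_r\Bu-(H-H_{A_R})u^r\bigr)\frac{dx}{|x|}\right|\\
 &\le C\bigl(\|\nabla\Bu\|_{L^2(A_R)}+\|H-H_{A_R}\|_{L^2(A_R)}\bigr).
\end{aligned}
\end{equation}

The momentum equation can be written as
\[
 \partial_iH=\Delta u_i+\sum_ju_j(\partial_iu_j-\partial_ju_i).
\]
As $|\Bu|\le M$ in $A_1$, it follows that
$\|\nabla H\|_{W^{-1,2}(A_1)}\le C\|\nabla\Bu\|_{L^2(A_1)}$. Thus \eqref{necas}
gives
\begin{equation}\label{Hbound}
 \|H-H_{A_R}\|_{L^2(A_R)}\le C\|\nabla\Bu\|_{L^2(A_R)}
\end{equation}
for $R=1$, and then for every $R>0$ by the scaling \eqref{scaling}.

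By \eqref{Yprime}, \eqref{Ybound} and \eqref{Hbound}, the function $y(t)=Y(e^t)$
satisfies
\[
 y^2\le Cy'\qquad\text{on }\R .
\]
If $y(t_0)>0$ for some $t_0$, then on $[t_0,\infty)$ we have both $1/y>0$ and
$(1/y)'\le-1/C$, which is impossible. The function $-y(-t)$ satisfies the same
inequality, so $y$ takes no negative value either. Hence $Y\equiv0$. Now
\eqref{Yprime} shows that $\Bu$ is constant, and the constant is zero by
\eqref{bound}.

\subsection{Case $n\ge5$}\label{five}
Here we prove (i), with $p$ normalized as in Lemma \ref{decay}. In particular
$|H|\le C|x|^{-2}$ and $|\nabla H|\le C|x|^{-3}$. Fix $0<\eps<\min\{1,1/M\}$ and set
\[
 s=n-4+\eps,\qquad \phi(x)=\frac1s\,(1+|x|^2)^{-s/2}.
\]
For a smooth vector field $\BX$ on $\R^n\setminus\{0\}$,
\begin{equation}\label{gauss}
 \BX=O(|x|^{-3}\phi)\qquad\text{implies}\qquad\int_{\R^n}\dv\BX\,dx=0,
\end{equation}
where the integral is the limit of integrals over annuli. Indeed, the flux of
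$\BX$ through $\{|x|=r\}$ is $O(r^{n-4})$ as $r\to0$ and $O(r^{-\eps})$ as
$r\to\infty$.

\smallskip
{\it Step 1. The sign of $H$.}
Let $\beta$ be the smooth convex function with $\beta(t)=0$ for $t\le0$ and
$\beta'(t)=e^{-1/t}$ for $t>0$. Then $0\le\beta(H)\le|H|\beta'(H)$ and
$0\le\beta'(H)\le e^{-|x|^2/C}$. Hence \eqref{gauss} applies to
$\BX_0=\beta'(H)\nabla H-\beta(H)\Bu$. By \eqref{head},
\[
 \dv\BX_0=\beta''(H)|\nabla H|^2+\beta'(H)(\Delta H-\Bu\cdot\nabla H)
 \ge\beta''(H)|\nabla H|^2\ge0 .
\]
It follows that $\beta''(H)\nabla H\equiv0$, so $\beta'(H)$ is constant. Since it
tends to zero at infinity, it vanishes identically. This means that $H\le0$.

\smallskip
{\it Step 2. Two weighted inequalities.}
Let $g=(1+|x|^2)^{-(s+2)/2}$ and $w=-\Delta\phi$. We have
\[
 \nabla\phi=-g\,x,\qquad
 \nabla^2\phi=-g\,\mathrm{Id}+(n-2+\eps)\,g\,\frac{x\otimes x}{1+|x|^2}
 \ge-g\,\mathrm{Id}.
\]
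Taking the trace gives $(2-\eps)g\le w\le ng$. As $(2-\eps)(1+\eps)\ge2$, we obtain
\begin{equation}\label{gw}
 0<g\le\tfrac12(1+\eps)\,w\le w .
\end{equation}
Consider the vector fields
\begin{align*}
 \BX_1&=\phi\,\bigl(\tfrac12\nabla|\Bu|^2-H\Bu\bigr)-\tfrac12|\Bu|^2\nabla\phi,\\
 \BX_2&=(\Bu\cdot\nabla\phi)\,\Bu+p\,\nabla\phi-\phi\,\Delta\Bu .
\end{align*}
Since $g\le s|x|^{-2}\phi$, Lemma \ref{decay} and \eqref{bound} show that both
fields are $O(|x|^{-3}\phi)$. They also show that every term in \eqref{X1} and
\eqref{X2} below is $O(|x|^{-4}\phi)$, and hence integrable over $\R^n$.

From \eqref{energy}, $|x\cdot\Bu|\le M$ and \eqref{gw} we get
\begin{equation}\label{X1}
 \dv\BX_1=\phi|\nabla\Bu|^2+\tfrac12|\Bu|^2w+(x\cdot\Bu)Hg
 \ge\bigl(\tfrac12|\Bu|^2-M|H|\bigr)w .
\end{equation}
In $\dv\BX_2$, the terms containing $\nabla\phi$ add up to
$((\Bu\cdot\nabla)\Bu+\nabla p-\Delta\Bu)\cdot\nabla\phi=0$, and
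$\dv\Delta\Bu=0$. Moreover, $-p=\frac12|\Bu|^2+|H|$ by Step 1. Using \eqref{gw}
again, we find
\begin{equation}\label{X2}
\begin{aligned}
 \dv\BX_2=\Bu\cdot(\nabla^2\phi)\Bu-p\,w
 &\ge-g|\Bu|^2+\bigl(\tfrac12|\Bu|^2+|H|\bigr)w\\
 &\ge\bigl(|H|-\tfrac{\eps}{2}|\Bu|^2\bigr)w .
\end{aligned}
\end{equation}
Adding $M$ times \eqref{X2} to \eqref{X1} and applying \eqref{gauss}, we arrive at
\[
 \frac{1-M\eps}{2}\int_{\R^n}|\Bu|^2w\,dx
 \le\int_{\R^n}\dv(\BX_1+M\BX_2)\,dx=0 .
\]
Since $M\eps<1$ and $w>0$, we conclude that $\Bu\equiv0$.

\subsection{The half-space with Navier slip boundary condition}
Only (ii) with $n\ge5$ remains. As in \cite{BGLWX}, we reduce it to (i) by
reflection. Extend $u_1,\dots,u_{n-1}$ and $p$ evenly in $x_n$, and extend $u_n$
oddly. On $\partial\Omega\setminus\{0\}$, \eqref{slip} and \eqref{NS} give
\[
 \partial_n^2u_n=-\sum_{i<n}\partial_i\partial_nu_i=0,\qquad
 \partial_np=\Delta u_n-\Bu\cdot\nabla u_n=0 .
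\]
Together with \eqref{slip}, this shows that the extended pair is $C^2$ in
$\R^n\setminus\{0\}$. It satisfies \eqref{NS}, \eqref{bound} and \eqref{pressure}
there, by symmetry and continuity. If $\Bu\in C^{k,1/2}_{\rm loc}$ with $k\ge1$,
then interior Schauder regularity for the Laplacian, applied to \eqref{pressure}
and then to \eqref{NS}, gives $p,\Bu\in C^{k+1,1/2}_{\rm loc}$. Hence the extension
is smooth, and $\Bu\equiv0$ by Subsection \ref{five}. All cases of
Theorem \ref{main} are now proved. \qed

\end{document}
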